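\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Homeomorphic ultrafilters]{Homeomorphic ultrafilters are nearly coherent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 54D80. Secondary: 03E05, 54C35.}
\keywords{Ultrafilter, near coherence, $Q$-point, CDH filter,
Wadge reduction, function space.}

\begin{document}

\begin{abstract}
We prove in ZFC that the topology which a free ultrafilter inherits from
the Cantor set determines its near coherence class, and that it determines
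a $Q$-point up to a permutation of $\w$. The same information can be
recovered from the topology of the function space $C_p(\w\cup\{\U\})$.
For large classes of ultrafilters this removes the assumption of linearity
from a theorem of Gul'ko. We also show that homeomorphic countable dense
homogeneous filters are coherent.
\end{abstract}

\maketitle

\section{Introduction}

Identifying sets with their characteristic functions turns each filter
on $\w$ into a subspace of $2^\w$. All filters in this note are free.
Ultrafilters are \emph{isomorphic} if a permutation of $\w$ carries one
to the other, and isomorphic ultrafilters are clearly homeomorphic. In
the opposite direction, Medini and Milovich \cite{MM} asked for concrete
ways of telling ultrafilters apart topologically, and Hart and van Mill
\cite{HvM} proposed to find out what it means for two ultrafilters to
be homeomorphic.

The first of these questions led to the study of countable dense
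homogeneous (CDH) filters in \cite{MM,HH,RZZ}, and finally to the theorem
of Kunen, Medini, and Zdomskyy \cite{KMZ} that the CDH filters are exactly
the non-meager $P$-filters. Thus being a $P$-point is a topological
property. Another result of this kind, involving the Menger property, can
be found in \cite{CRZ}. These theorems describe classes of filters. They
do not say how two homeomorphic members of the same class are related.

Filters $\F$ and $\G$ are \emph{coherent} if $h(\F)=h(\G)$ for some
monotone surjection $h:\w\to\w$, where $h(\F)=\{X:h^{-1}[X]\in\F\}$. For
ultrafilters this is the relation of \emph{near coherence} of Blass
\cite{Bl86}. Our main result is the following; the notions used in $(ii)$
are recalled in the next section. No hypothesis beyond ZFC is used
anywhere in this note.

\begin{theorem}\label{main}
Suppose that ultrafilters $\U$ and $\V$ are homeomorphic. Then
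\begin{itemize}
\item[$(i)$] $\U$ and $\V$ are nearly coherent;
\item[$(ii)$] if $\U$ is a $Q$-point or has property $M$, then $\U$ and
$\V$ are isomorphic.
\end{itemize}
\end{theorem}

Let $\w_\U$ be the subspace $\w\cup\{\U\}$ of $\beta\w$. Gul'ko \cite{Gul}
proved that $C_p(\w_\U)$ and $C_p(\w_\V)$ are \emph{linearly} homeomorphic
only if $\U$ and $\V$ are isomorphic; see \cite{BvM} for extensions of his
theorem, again to linear maps. Our method applies to arbitrary
homeomorphisms.

\begin{theorem}\label{cp}
If $C_p(\w_\U)$ and $C_p(\w_\V)$ are homeomorphic, then $\U$ and $\V$ are
homeomorphic, and hence nearly coherent. They are isomorphic provided that
$\U$ is a $Q$-point, or $\U$ has property $M$, or $\U$ and $\V$ are
comparable in the Rudin--Keisler order.
\end{theorem}

It was observed in \cite{RZZ} that in the Miller model a filter coherent
with a CDH filter need not be CDH. So coherence does not determine the
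topology of a CDH filter. It turns out that the topology determines the
coherence class.

\begin{theorem}\label{cdh}
Any two homeomorphic CDH filters are coherent.
\end{theorem}

Whether ZFC proves that a CDH filter exists is the main problem left open
by \cite{RZZ,KMZ}, see also \cite{Med}. We do not settle it here.

We shall not look for a topological property distinguishing two given
ultrafilters. Instead, we convert a homeomorphism into a pair of
continuous self-maps of $2^\w$, each of which decides membership in one
ultrafilter by means of the other. If the ultrafilters are not nearly
coherent, then both maps may be assumed to read only earlier coordinates.
We can then feed each map with the output of the other, inserting one
complementation, and obtain a set which belongs to $\U$ if and only if it
does not. Playing reductions against each other in this way is familiar
from the Martin--Monk argument in Wadge theory, see
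\cite[Section~21.E]{Kec}. In the last case of Theorem~\ref{cp} the
recursion is replaced by a fixed point theorem.

\section{Continuous reductions of filters}

We write $X+Y$ for the symmetric difference of $X,Y\subset\w$. A statement
holds \emph{for $\U$-most $n$} if the set of those $n$ for which it holds
is in $\U$. We write $\V\le_{RK}\U$ if $\V=\pi(\U)$ for some
$\pi:\w\to\w$. Recall from \cite[Section~9]{CN} that $\U$ and $\V$ are
isomorphic if $\V\le_{RK}\U\le_{RK}\V$, and also if $\pi(\U)=\V$ for some
$\pi$ which is injective on an element of $\U$. An ultrafilter $\U$
\begin{itemize}
\item is a \emph{$Q$-point}, if each finite-to-one map $\w\to\w$ is
injective on some element of $\U$;
\item has \emph{property $M$}, if for any Borel sets $E_n\subset 2^\w$
whose Haar measures are bounded away from $0$, some point belongs to $E_n$
for $\U$-most $n$ (see \cite{Ben,Fre}).
\end{itemize}
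In the second definition it is enough that the measures have a positive
limit along $\U$, because for $n$ outside of an element of $\U$ we may
replace $E_n$ by $2^\w$. It is immediate that property $M$ passes from
$\U$ to each ultrafilter $\pi(\U)$.

We need two classical facts. By Lavrentiev's theorem
\cite[Theorem~3.9]{Kec}, a homeomorphism between subsets of Polish spaces
extends to a homeomorphism between $G_\delta$-sets containing them. By the
theorem of Talagrand and Jalali-Naini \cite[Proposition~9.4]{Bl10}, a
filter is non-meager if and only if for each partition of $\w$ into finite
intervals it has an element missing infinitely many of them. In
particular, ultrafilters are non-meager.

For a filter $\F$ set $c_\F=\{x\in\R^\w:\lim_\F x=0\}$. Below $Q$ stands
for either $\{0,1\}$ or $[0,1]$, and $c_\F(Q)=c_\F\cap Q^\w$. This is a
closed subspace of $c_\F$, and complementation is a homeomorphism between
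$\F$ and $c_\F(\{0,1\})$. An ultrafilter $\U$ has a co-infinite element,
so $c_\U$ has $\R^\w$ as a factor. Therefore $C_p(\w_\U)$, which is
homeomorphic to $c_\U\times\R$, is homeomorphic to $c_\U$.

\begin{lemma}\label{ext}
Let $\G$ be a non-meager filter and $C$ a subspace of a Polish space $P$.
If $c_\G(Q)$ is homeomorphic to a closed subspace of $C$, then there is a
continuous $f:Q^\w\to P$ such that $f^{-1}[C]=c_\G(Q)$.
\end{lemma}

\begin{proof}
Set $N=c_\G(Q)$. Let $e$ be a homeomorphism of $N$ onto a closed subspace
of $C$, and $K$ the closure of $e[N]$ in $P$. Extend $e$ to a
homeomorphism $\bar e$ of a $G_\delta$-set $D\subset Q^\w$ onto a subset
of $K$. Since $K\cap C=e[N]$ and $\bar e$ is injective,
$\bar e^{-1}[C]=N$.

Write $D=\bigcap_kO_k$ with $O_k$ open and decreasing. We define
$0=m_0<m_1<\cdots$ so that $O_k$ contains each $x\in Q^\w$ vanishing on
$[m_k,m_{k+1})$. Given $m_k$, the sets
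$\{x\in Q^\w:x\mbox{ vanishes on }[m_k,m)\}$, $m>m_k$, are compact and
decreasing, and their intersection lies in $N\subset O_k$. Hence one of
them lies in $O_k$, which gives $m_{k+1}$.

Any $x$ vanishing on infinitely many of these intervals belongs to $D$.
Pick $Z\in\G$ missing infinitely many of them and set
$f(x)=\bar e(x\cdot 1_Z)$. It remains to note that $x\cdot 1_Z\in N$ if
and only if $x\in N$.
\end{proof}

Given filters $\F,\G$, we write $\G\le_W\F$ if $\G=\phi^{-1}[\F]$ for some
continuous $\phi:2^\w\to2^\w$, and call $\phi$ a \emph{reduction} of $\G$
to $\F$. The $n$th coordinate $\phi_n:2^\w\to\{0,1\}$ of such a map
depends on finitely many coordinates of its argument. In the next lemma
limits are taken in $[-\infty,\infty]$.

\begin{lemma}\label{sign}
Let $\U,\V$ be ultrafilters such that $c_\V(Q)$ is homeomorphic to a
closed subspace of $c_\U$. Then there is a continuous $g:Q^\w\to\R^\w$
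such that
$$\lim\nolimits_\V x=1\ \Rightarrow\ \lim\nolimits_\U g(x)>0,
\qquad
\lim\nolimits_\V x=0\ \Rightarrow\ \lim\nolimits_\U g(x)<0.$$
Moreover, $\V\le_W\U$.
\end{lemma}

\begin{proof}
Take $f:Q^\w\to\R^\w$ given by Lemma~\ref{ext} for $C=c_\U$, and set
$$g_n(x)=|f_n(x)|-|f_n(1-x)|.$$
If $\lim_\V x=1$, then $f(1-x)\in c_\U$ and $f(x)\notin c_\U$, so
$\lim_\U g(x)>0$. The other implication follows from $g(1-x)=-g(x)$.

Now choose locally constant functions $g_n':2^\w\to\R$ which differ from
$g_n$ on $2^\w$ by less than $2^{-n}$. Then
$X\mapsto\{n:g_n'(X)>0\}$ is a reduction of $\V$ to $\U$.
\end{proof}

\begin{proposition}\label{crit}
For ultrafilters $\U$ and $\V$ the following are equivalent:
\begin{itemize}
\item[$(a)$] $\U$ and $\V$ are homeomorphic;
\item[$(b)$] $\V$ embeds as a closed subspace into $C_p(\w_\U)$, and $\U$
embeds as a closed subspace into $C_p(\w_\V)$;
\item[$(c)$] $\V\le_W\U\le_W\V$.
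\end{itemize}
\end{proposition}

\begin{proof}
Each ultrafilter is homeomorphic to a closed subspace of its own function
space, so $(a)$ implies $(b)$. By Lemma~\ref{sign}, $(b)$ implies $(c)$.

Suppose that $\phi$ reduces $\V$ to $\U$ and $\psi$ reduces $\U$ to $\V$.
We use the standard way of writing an exchange as a product of three
shears. The maps
$$\alpha(X,Y)=(X,Y+\phi(X)),\qquad\beta(X,Y)=(X+\psi(Y),Y)$$
are continuous involutions of $2^\w\times2^\w$. Assign to $(X,Y)$ the pair
$(v,u)\in\mathbb Z_2^2$ of truth values of $X\in\V$ and $Y\in\U$. The
characteristic function of an ultrafilter is additive, so applying
$\alpha,\beta,\alpha$ in turn changes this pair as follows:
$$(v,u)\mapsto(v,u+v)\mapsto(u,u+v)\mapsto(u,v).$$
Thus $\alpha\beta\alpha$ maps $\V\times2^\w$ onto $2^\w\times\U$. Finally,
an ultrafilter has a co-infinite element, hence it has $2^\w$ as a factor
and is homeomorphic to its product with $2^\w$.
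\end{proof}

\section{Proof of Theorem~\ref{main}}

The argument consists of three lemmas, one for each assertion of the
theorem.

\begin{lemma}\label{coh}
If $\U,\V$ are ultrafilters and $\V\le_W\U\le_W\V$, then $\U$ and $\V$ are
nearly coherent.
\end{lemma}

\begin{proof}
Let $\phi$ reduce $\V$ to $\U$ and $\psi$ reduce $\U$ to $\V$. Split $\w$
into consecutive nonempty finite intervals $I_0,I_1,\ldots$ such that for
$n\in I_i$ both $\phi_n$ and $\psi_n$ depend only on the coordinates in
$I_0\cup\cdots\cup I_{i+1}$. For $e\in\{0,1\}$ let $h_e$ be the monotone
surjection taking the value $\lfloor(i+e)/2\rfloor$ on $I_i$.

Suppose that $h_e(\U)\neq h_e(\V)$ for both $e$. Then there are $Y\in\U$
and $Z\in\V$ with $h_e[Y]\cap h_e[Z]=\emptyset$ for $e=0,1$. Consequently
$|i-j|\ge2$ whenever $Y$ meets $I_i$ and $Z$ meets $I_j$. It follows that
for $n\in Y$ and $X\subset Z$ the value $\phi_n(X)$ is determined by
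$X\cap n$. Likewise, for $n\in Z$ and $W\subset Y$ the value $\psi_n(W)$
is determined by $W\cap n$. Deciding the membership of $n$ by recursion
on $n$, we can therefore construct $W\subset Y$ and $X\subset Z$ such that
$$W=Y\cap\phi(X)\quad\mbox{and}\quad X=Z\setminus\psi(W).$$
But then
$$W\in\U\iff\phi(X)\in\U\iff X\in\V\iff\psi(W)\notin\V\iff W\notin\U,$$
which is absurd.
\end{proof}

\begin{lemma}\label{qpoint}
Let $\U$ be a $Q$-point and $\V$ an ultrafilter nearly coherent with $\U$.
If $\V\le_W\U$, then $\V$ is isomorphic to $\U$.
\end{lemma}

\begin{proof}
Fix a monotone surjection $h$ with $h(\U)=h(\V)$ and a set $Y_0\in\U$ on
which $h$ is injective. Let $\pi(k)$ be the element $n$ of $Y_0$ with
$h(n)=h(k)$ if there is one, and let $\pi(k)=k$ otherwise. For each
$Y\in\U$ included in $Y_0$ we have $\pi^{-1}[Y]=h^{-1}[h[Y]]\in\V$, so
$\pi(\V)=\U$. The sets $A_n=\pi^{-1}(n)$, $n\in Y_0$, are finite, nonempty,
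and pairwise disjoint. We shall find an element of $\V$ on which $\pi$ is
injective.

Let $\phi$ reduce $\V$ to $\U$. We may assume that for all $n\in Y_0$,
\begin{equation}\label{norm}
X\cap A_n=\emptyset\ \Rightarrow\ \phi_n(X)=0,\qquad
A_n\subset X\ \Rightarrow\ \phi_n(X)=1.
\end{equation}
Indeed, let us redefine $\phi_n$ in these two cases. If $X\in\V$, this
removes from $\phi(X)$ no point of the set $\pi[X]\in\U$. If $X\notin\V$,
it adds to $\phi(X)$ no point of the set $\pi[\w\setminus X]\in\U$. So the
new map is still a reduction.

Choose a partition of $\w$ into consecutive finite intervals $I_i$ such
that $\phi_n$ does not depend on the coordinates in $A_{n'}$ whenever
$n\in I_i$, $n'\in Y_0\cap I_j$, and $j\ge i+2$. Since $\U$ is a $Q$-point,
there is $Y\in\U$, $Y\subset Y_0$, which has at most one point in each
$I_i$ and meets only intervals whose indices have the same parity. For
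$X\subset\pi^{-1}[Y]$ and $n\in Y$, the value $\phi_n(X)$ is then
determined by the sets $X\cap A_m$ with $m\in Y$, $m\le n$.

We construct $X,X'\subset\pi^{-1}[Y]$ by choosing $S=X\cap A_n$ and
$S'=X'\cap A_n$ recursively for $n\in Y$. Once the earlier choices have
been made, we have $\phi_n(X)=p(S)$ and $\phi_n(X')=p'(S')$ for certain
functions $p,p':\mathcal P(A_n)\to\{0,1\}$. If $p\neq p'$, take $S=S'$
with $p(S)\neq p'(S)$. If $p=p'$, note that $p(\emptyset)\neq p(A_n)$ by
\eqref{norm}, and take $S,S'$ which differ in one point and satisfy
$p(S)\neq p(S')$. In both cases $|S+S'|\le1$ and
$\phi_n(X)\neq\phi_n(X')$.

Thus $Y\subset\phi(X)+\phi(X')$, so exactly one of $\phi(X),\phi(X')$
belongs to $\U$, and exactly one of $X,X'$ belongs to $\V$. Hence
$X+X'\in\V$, and $\pi$ is injective on this set by the construction.
\end{proof}

The next lemma follows the pattern of the theorem of Kanovei and Reeken
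\cite{KR} that ideals with the Fubini property have the Radon--Nikodym
property. We use the linearity test of Blum, Luby, and Rubinfeld with its
Fourier-analytic proof from \cite{BCHKS}.

\begin{lemma}\label{measure}
If $\U$ has property $M$ and $\V\le_W\U$ is an ultrafilter, then
$\V\le_{RK}\U$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of $\V$ and $\phi$ a reduction
of $\V$ to $\U$. We regard the values of $\chi$ and $\phi_n$ as elements
of $\mathbb Z_2$. For each $X$ we have $\phi_n(X)=\chi(X)$ for $\U$-most
$n$. Let $\varepsilon_n$ be the Haar measure of
$$\{(X,Y)\in2^\w\times2^\w:\phi_n(X+Y)\neq\phi_n(X)+\phi_n(Y)\}.$$
Since $\chi$ is additive, no pair lies in these sets for $\U$-most $n$.
Property $M$ yields $\lim_\U\varepsilon_n=0$.

For finite $S\subset\w$ put $\ell_S(X)=|X\cap S|\bmod2$. Expand
$F=(-1)^{\phi_n}$ as a finite sum $\sum_Sa_S(-1)^{\ell_S}$. The functions
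$(-1)^{\ell_S}$ are orthonormal characters, so $\sum_Sa_S^2=1$ and
$$1-2\varepsilon_n=\iint F(X)F(Y)F(X+Y)\,dX\,dY=\sum_Sa_S^3\le\max_Sa_S.$$
Let the maximum be attained at $S_n$, and write $\ell_n$ for $\ell_{S_n}$.
As $a_{S_n}=\int(-1)^{\phi_n+\ell_n}$, the functions $\phi_n$ and $\ell_n$
differ on a set of measure at most $\varepsilon_n$.

Fix $X\subset\w$. The set of those $R$ for which $\phi_n$ and $\ell_n$
agree both at $R$ and at $X+R$ has measure at least $1-2\varepsilon_n$.
By property $M$ there is a single $R$ with this property for $\U$-most
$n$. Therefore, for $\U$-most $n$,
\begin{equation}\label{lin}
\ell_n(X)=\ell_n(R)+\ell_n(X+R)=\chi(R)+\chi(X+R)=\chi(X).
\end{equation}

Since $\chi(X\cap Y)=\chi(X)\chi(Y)$, it follows that for any fixed $X,Y$
the expression
$$\ell_n(X\cap Y)+\ell_n(X)\ell_n(Y)
=\sum_{i,j\in S_n,\ i\neq j}X(i)Y(j)$$
vanishes for $\U$-most $n$. If $|S_n|\ge2$, this is a nonzero bilinear
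form over $\mathbb Z_2$, and so it equals $1$ on a set of measure at least
$1/4$. Using property $M$ once more, we get $|S_n|\le1$ for $\U$-most $n$.
Applying \eqref{lin} to $X=\w$, we conclude that there is $\pi:\w\to\w$
with $S_n=\{\pi(n)\}$ for $\U$-most $n$. Now \eqref{lin} says that
$\V=\pi(\U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{crit} we have $\V\le_W\U\le_W\V$, so $(i)$ follows
from Lemma~\ref{coh}. If $\U$ is a $Q$-point, apply Lemma~\ref{qpoint}.
If $\U$ has property $M$, then $\V\le_{RK}\U$ by Lemma~\ref{measure}.
Hence $\V$ has property $M$ as well, and the same lemma gives
$\U\le_{RK}\V$.
\end{proof}

Nearly coherent ultrafilters give ultrapowers of $\la\w,<\ra$ of the same
cofinality \cite{Bl86}, and selective ultrafilters are $Q$-points. So we
obtain

\begin{corollary}
The cofinality of $\w^\w/\U$ is a topological invariant of the ultrafilter
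$\U$. Being a $Q$-point, being selective, and having property $M$ are
topological properties of ultrafilters, and within each of these classes
homeomorphism coincides with isomorphism.
\end{corollary}

\noindent\textbf{Remark.} The converse of Theorem~\ref{main}$(i)$ fails
in every near coherence class. Suppose that $\pi(\V)=\U$ and that $\phi$
reduces $\V$ to $\U$. We claim that $\pi$ is finite-to-one on some element
of $\V$. Let $\phi_n$ depend only on the coordinates below $m(n)$, and set
$Z=\{k:k\ge m(\pi(k))\}$. By recursion on $k$ we can define
$$X=\{k\in Z:\phi_{\pi(k)}(X)=0\}.$$
If $Z\in\V$, then $X\in\V$ is equivalent to $\phi(X)\notin\U$, which is
impossible. So $\w\setminus Z\in\V$, and $\pi$ is finite-to-one on this
set.

Now let $\V$ be the Fubini square $\U\otimes\U$ on $\w\times\w$. Both
projections map $\V$ to $\U$. The second one is finite-to-one on
$\{(m,n):m<n\}\in\V$, so $\U$ and $\V$ are nearly coherent. The first one
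is not finite-to-one on any element of $\V$. Hence
$\U\otimes\U\not\le_W\U$, and $\U\otimes\U$ is not homeomorphic to $\U$.
\hfill$\Box$

\section{Proofs of Theorems~\ref{cp} and \ref{cdh}}

So far we have used only the $\{0,1\}$-valued elements of $c_\V$. The
connectedness of $[0,1]$ allows us to prove an analogue of
Lemma~\ref{qpoint} with no assumption on $\U$.

\begin{lemma}\label{fix}
Let $\U,\V$ be ultrafilters with $\U\le_{RK}\V$. If $c_\V$ is homeomorphic
to a closed subspace of $c_\U$, then $\U$ and $\V$ are isomorphic.
\end{lemma}

\begin{proof}
Let $\pi(\V)=\U$, and let $g:[0,1]^\w\to\R^\w$ be given by
Lemma~\ref{sign}. Choose pairwise disjoint nondegenerate intervals
$[a_k,b_k]\subset[0,1]$, $k\in\w$. Let $s_k:[0,1]\to[0,1]$ be equal to $0$
on $[0,a_k]$, equal to $1$ on $[b_k,1]$, and affine on $[a_k,b_k]$. For
$t\in[0,1]^\w$ define $x(t)\in[0,1]^\w$ by $x(t)_k=s_k(t_{\pi(k)})$.

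By the Schauder--Tychonoff theorem, the continuous self-map $T$ of the
Hilbert cube $[0,1]^\w$ given by
$$T(t)_n=\max\{0,\min\{1,\,t_n-g_n(x(t))\}\}$$
has a fixed point $t$. Set $x=x(t)$. The equality $T(t)=t$ shows that
$$g_n(x)>0\ \Rightarrow\ t_n=0,\qquad g_n(x)<0\ \Rightarrow\ t_n=1.$$
If $\lim_\V x=1$, then $g_n(x)>0$, and hence $t_n=0$, for $\U$-most $n$.
As $\pi(\V)=\U$, we get $x_k=s_k(0)=0$ for $\V$-most $k$, a contradiction.
In the same way $\lim_\V x=0$ would give $x_k=1$ for $\V$-most $k$.
Therefore $Z=\{k:0<x_k<1\}$ belongs to $\V$. For $k\in Z$ we have
$t_{\pi(k)}\in[a_k,b_k]$. These intervals are disjoint, so $\pi$ is
injective on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cp}]
If the function spaces are homeomorphic, then condition $(b)$ of
Proposition~\ref{crit} holds, and so $\U$ and $\V$ are homeomorphic. The
rest follows from Theorem~\ref{main} and Lemma~\ref{fix}.
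\end{proof}

We have not been able to decide whether the last conclusion of
Theorem~\ref{cp} holds for all pairs of ultrafilters.

The proof of Lemma~\ref{coh} relies on the fact that complementation
exchanges an ultrafilter with its complement in $2^\w$. For CDH filters
we use pseudointersections instead.

\begin{proof}[Proof of Theorem~\ref{cdh}]
Let $\F$ and $\G$ be homeomorphic CDH filters. By \cite[Theorem~10]{KMZ}
both are non-meager $P$-filters. Lemma~\ref{ext}, with $Q=\{0,1\}$ and
$P=2^\w$, followed by complementation of the argument, gives reductions
$\phi$ of $\G$ to $\F$ and $\psi$ of $\F$ to $\G$. Pick $Y_0\in\F$ and
$Z_0\in\G$ such that $Y_0\subset^*\phi(X)$ and $Z_0\subset^*\psi(X)$ for
all cofinite $X$. Choose $0=m_0<m_1<\cdots$ so that for every $i$:
\begin{itemize}
\item[$(a)$] if $n<m_i$, then $\phi_n$ and $\psi_n$ depend only on the
coordinates below $m_{i+1}$;
\item[$(b)$] if $X\supset[m_i,\infty)$, then
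$Y_0\setminus m_{i+1}\subset\phi(X)$ and
$Z_0\setminus m_{i+1}\subset\psi(X)$.
\end{itemize}
Set $I_i=[m_i,m_{i+1})$. For $Y\subset\w$ let $Y^+$ be the union of all
$I_j$ such that $Y$ meets some $I_i$ with $|i-j|\le1$.

We claim that $Y^+\in\G$ for every $Y\in\F$. We may assume that
$Y\subset Y_0\setminus m_1$. Given $n\in Y\cap I_i$, the set
$X=Y^+\cup[m_{i-1},\infty)$ agrees with $Y^+$ below $m_{i+2}$. Hence
$\phi_n(Y^+)=\phi_n(X)=1$ by $(a)$ and $(b)$. Thus $Y\subset\phi(Y^+)$,
and the claim follows. Symmetrically, $Z^+\in\F$ for every $Z\in\G$.

Since $\F$ is non-meager, there are $W\in\F$ and $2\le i_1<i_2<\cdots$
such that $W$ misses $I_{i_k-2}\cup\cdots\cup I_{i_k+1}$ for all $k$. Then
$W^+$ belongs to both filters and misses $I_{i_k-1}\cup I_{i_k}$ for all
$k$. Let $h$ be the monotone surjection whose fibers are the intervals
with endpoints $0,m_{i_1},m_{i_2},\ldots$. For each $Y\subset W^+$ we have
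$h[Y^+]=h[Y]$. Each of the two filters has a base consisting of subsets of
$W^+$, so the claim gives $h(\F)\subset h(\G)$ and $h(\G)\subset h(\F)$.
\end{proof}

\end{document}
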